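\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}
\usepackage[a4paper,total={6in,9.5in}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator\vol{vol}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Hess{Hess}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\dist{dist}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\w{\wedge}
\def\ph{\varphi}
\def\Id{\mathrm{Id}}
\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}
\def\cV{\mathcal{V}}
\def\cS{\mathcal{S}}

\begin{document}

\title{The Calabi problem for plurisubharmonic potentials\\ on $G_2$ and Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
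\maketitle

\begin{abstract}
Let $(M,\ph)$ be a compact torsion-free $G_2$ 7-manifold. We study the analogue of the Calabi conjecture in the Bott--Chern class of $\ph$: to prescribe, up to a constant, the volume form of the closed $G_2$-structure $\ph+dd^\ph f$, where $f$ is plurisubharmonic relative to $\ph$. Calabi's uniqueness theorem and the openness step both extend. Yau's existence theorem fails on every such manifold, already for smooth data which are uniformly small and supported in a small ball. The same holds for the special Lagrangian operator on Calabi--Yau 6-manifolds.

We also prove that special Lagrangian geometry in complex dimension at least three, and associative, coassociative and Cayley geometry, have no Monge--Amp\`ere operator: their cones of plurisubharmonic Hessians are not the G\aa rding cones of any hyperbolic polynomial.
\end{abstract}

\section{Introduction}

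Pacini and Raffero \cite{PR} proved a global $dd^\phi$ lemma on compact torsion-free $G_2$ 7-manifolds and Calabi--Yau 6-manifolds, and used it to define analogues of Bott--Chern cohomology. Their first concluding question asks, in particular, whether this theory leads to a $G_2$ version of the Calabi conjecture. This paper answers that question, negatively, for the plurisubharmonic potentials of Harvey and Lawson.

\paragraph{The K\"ahler model.}
Let $(M,\omega)$ be compact K\"ahler. By the $\partial\bar\partial$ lemma, the K\"ahler forms in the class of $\omega$ are the positive forms $\omega+dd^\omega f$. Calabi \cite{Calabi} proved that such a form is determined by its volume form, and Yau \cite{Yau} proved that every volume form with the correct integral occurs.

Positivity of a $(1,1)$-form has two meanings here: the form defines a metric, and the form is positive on complex lines. They are equivalent. In particular, the volume form vanishes on the boundary of the cone of plurisubharmonic Hessians. This is what keeps solutions inside the cone, and it is also the basis of the general theory of Hessian equations \cite{CNS,Sz}.

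\paragraph{Calibrated geometry.}
Let $\phi$ be a parallel calibration on $(M,g)$. Harvey and Lawson \cite{HL1,HL2} set $dd^\phi f\coloneqq d(\nabla f\lrcorner\phi)$. We consider two cases:
\begin{itemize}
\item $M$ is a torsion-free $G_2$ 7-manifold and $\phi=\ph$ is the associative calibration;
\item $M$ is a Calabi--Yau 6-manifold and $\phi=\Omega^+$ is the special Lagrangian calibration.
\end{itemize}
According to \cite{PR}, the forms
\[
\phi_f\coloneqq\phi+dd^\phi f
\]
are exactly the representatives of the $dd^\phi$-cohomology class of $\phi$. We say that $f$ is \emph{admissible} if $\phi_f\geq0$ on every calibrated plane, and \emph{strictly admissible} if $\phi_f>0$ on every calibrated plane. This is Harvey--Lawson plurisubharmonicity relative to $\phi$. The strict condition is the taming condition of Donaldson--Segal and Joyce \cite{DSeg,Joyce}.

If $f$ is strictly admissible then $\phi_f$ is a closed $G_2$-structure, respectively a closed $\mathrm{SL}(3,\C)$-structure, so it has a volume form $\vol_{\phi_f}$ \cite{Hitchin}. The \emph{Calabi problem} asks, given $F\in C^\infty(M)$, for an admissible $f$ and a constant $c$ such that
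\begin{equation}\label{eq:CY}
\vol_{\phi_f}=e^{F+c}\,\vol_\phi .
\end{equation}
The constant is needed because the total volume is not cohomological.

The equation looks very much like a Monge--Amp\`ere equation. For example, if $\frac13\Id+\Hess f$ is diagonal in a $G_2$ frame, with entries $a_i$, then
\[
\vol_{\ph_f}/\vol_\ph=\prod(a_i+a_j+a_k)^{1/3},
\]
the product being over the seven associative coordinate planes.

\paragraph{Summary of results.}
Let $\cS\subseteq C^\infty(M)$ denote the set of functions $F$ for which \eqref{eq:CY} has a smooth strictly admissible solution. It contains the constants.

\begin{thm}\label{thm:main}
Let $M$ be a compact connected torsion-free $G_2$ $7$-manifold or Calabi--Yau $6$-manifold.
\begin{enumerate}[1.]
\item For a given $F$, any two strictly admissible solutions of \eqref{eq:CY} have the same $c$ and differ by a constant.
\item $\cS$ is open in the $C^{0,\alpha}$ topology, for each $\alpha\in(0,1)$.
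\item Let $F_0\in\cS$, let $U\subseteq M$ be a non-empty open set and let $\varepsilon>0$. There exists $F\in C^\infty(M)$, with $F=F_0$ outside $U$ and $|F-F_0|<\varepsilon$, such that \eqref{eq:CY} has no admissible $C^2$ solution for any $c\in\R$.
\end{enumerate}
\end{thm}

The reason for the failure is algebraic. The two meanings of positivity separate: the boundary of the plurisubharmonic cone contains genuine $G_2$-structures, with non-zero volume (Proposition \ref{prop:boundary}). In the language of \cite{HL4}, the operator is not compatible with the subequation. Enlarging the cone does not remove the difficulty. Proposition \ref{prop:maximal} shows that strict admissibility is the weakest open pointwise condition which implies positivity and survives the addition of convex functions.

One might instead try to replace the volume by another operator. Harvey and Lawson \cite{HL3} found, in Lagrangian geometry, a G\aa rding polynomial \cite{Garding} whose cone is exactly the plurisubharmonic cone. Our second result shows that this does not happen for the special calibrations.

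\begin{thm}\label{thm:garding}
Let $\phi$ be the special Lagrangian calibration on $\C^n$ with $n\geq3$, or the associative, coassociative or Cayley calibration. Let $\cP$ be the cone of symmetric endomorphisms with non-negative trace on every calibrated plane. No polynomial which is hyperbolic in the direction $\Id$ vanishes on $\partial\cP$. In particular, $\cP$ is not the closed G\aa rding cone of any hyperbolic polynomial.
\end{thm}

\paragraph{Conclusions.}
The $dd^\phi$-cohomology of \cite{PR} thus supports the uniqueness half of the Calabi--Yau theorem, but not the existence half. Two limitations should be stated plainly.

(i) We do not decide whether \eqref{eq:CY} can be solved by potentials for which $\phi_f$ is positive but $f$ is not admissible. In that class the equation is not always elliptic (Remark \ref{rem:nonelliptic}).

(ii) We do not address the harder question of which de Rham classes contain closed or torsion-free $G_2$-structures.

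We use Donaldson's description \cite{Donaldson} of positive forms in terms of hyperplanes. The logarithmic cut-off in Lemma \ref{lem:barrier} is a standard device, cf.\ \cite{BH}. Related cones and potentials in the $\mathrm{Spin}(7)$ case are discussed by Dwivedi and Singhal \cite{DSi}.

\section{Two notions of positivity}\label{s:algebra}

\subsection{Linear algebra}

Let $\C^3$ carry the standard forms $\omega$ and $\Omega=\Omega^++i\Omega^-$, and the complex structure $J$. On $\R^7=\R e_0\oplus\C^3$ set
\[
\ph=e^0\w\omega+\Omega^+,\qquad Je_0\coloneqq0 .
\]
We shall treat together the two cases $(V,\phi)=(\R^7,\ph)$ and $(V,\phi)=(\C^3,\Omega^+)$. Let $\cG$ be the Grassmannian of calibrated 3-planes. It is a compact connected real-analytic manifold. The associative planes contained in $\C^3$ are the special Lagrangian ones.

For an endomorphism $A$ of $V$, let
\[
\lambda_\phi(A)\coloneqq\phi(A\cdot,\cdot,\cdot)+\phi(\cdot,A\cdot,\cdot)+\phi(\cdot,\cdot,A\cdot).
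\]
We identify a plane $\Pi\in\cG$ with its unit 3-vector. Then, by \cite{HL2},
\begin{equation}\label{eq:trace}
\lambda_\phi(A)(\Pi)=\tr_\Pi A,
\end{equation}
where $\tr_\Pi A=\sum\langle Ae_i,e_i\rangle$ for an orthonormal basis $e_i$ of $\Pi$. Since $J$ is skew and $\lambda_\phi(J)=-3\Omega^-$, it follows that
\begin{equation}\label{eq:phase}
\Omega^-(\Pi)=0\qquad\text{for all }\Pi\in\cG .
\end{equation}

For $A\in\Sym(V)$ set
\[
\mu(A)\coloneqq\min_{\Pi\in\cG}\tr_\Pi A,\qquad \cP\coloneqq\{\mu\geq0\}.
\]
This is a closed convex cone, with interior $\cP^\circ=\{\mu>0\}$. It contains the positive semi-definite endomorphisms. A \emph{null plane} of $A\in\cP$ is a plane $\Pi\in\cG$ with $\tr_\Pi A=0$.

We shall use the following facts; see \cite[Sect.~2.1]{Donaldson} and \cite{Hitchin}.
\begin{enumerate}[(a)]
\item A 3-form $\alpha$ on $\R^7$ is \emph{definite} if $v\lrcorner\alpha$ has rank 6 for all $v\neq0$. The definite forms make up two open $\mathrm{GL}^+(7,\R)$-orbits. The orbit of $\ph$ consists of the \emph{positive} forms, characterized by $(v\lrcorner\alpha)^2\w\alpha>0$ for all $v\neq0$.
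\item A 3-form $\rho$ on an oriented 6-dimensional space is \emph{definite} if it is equivalent to $\Omega^+$. It then defines a complex structure $J_\rho$ and a volume form $\vol_\rho$. The real 2-forms of type $(2,0)+(0,2)$ are the contractions $u\lrcorner\rho$.
\item Let $v\in\R^7$ be a unit vector. Write $\alpha=v^\flat\w\sigma+\rho$, with $\sigma$ and $\rho$ forms on $v^\perp$. Then $\alpha$ is positive if and only if $\rho$ is definite and the $(1,1)$ part $\sigma^{1,1}$, taken with respect to $J_\rho$, is positive.
\item The cube of the volume of a positive form, and the square of the volume of a definite form in dimension 6, are given by polynomials. The volume extends continuously by zero to the boundary of the orbit.
\end{enumerate}
In the situation of (c),
\begin{equation}\label{eq:slice}
\vol_\alpha=D^{1/3}\,v^\flat\w\vol_\rho,\qquad\text{where}\quad \tfrac16(\sigma^{1,1})^3=D\vol_\rho .
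\end{equation}
Indeed, a shear $v\mapsto v+u$ preserves volume and changes $\sigma$ by $u\lrcorner\rho$, so we may assume $\sigma=\sigma^{1,1}$. Acting by $\mathrm{SL}(3,\C)$ and rescaling $v^\flat$ by $D^{1/3}$ then reduces $\alpha$ to the standard model.

\begin{definition}
For $A\in\Sym(V)$, set $\alpha_A\coloneqq\lambda_\ph(A)$ in the $G_2$ case and $\alpha_A\coloneqq e^0\w\omega+\lambda_{\Omega^+}(A)$ in the Calabi--Yau case. We say that $A$ is \emph{positive} if $\alpha_A$ is a positive 3-form on $\R^7$. We then define $\cV(A)$ by
\[
\vol_{\lambda_\phi(A)}=\cV(A)\vol_\phi .
\]
\end{definition}

In the Calabi--Yau case, (c) says that $A$ is positive when $\lambda_{\Omega^+}(A)$ is definite and its complex structure is tamed by $\omega$. Since $A$ is symmetric, $\omega\w\lambda_{\Omega^+}(A)=0$, see \cite{PR}. Hence $\omega$ has type $(1,1)$, and \eqref{eq:slice} gives
\begin{equation}\label{eq:67}
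\vol_{\alpha_A}=\cV(A)^{2/3}\vol_\ph .
\end{equation}
The function $\cV$ is homogeneous, of degree $7/3$ or $2$, and $\cV(\frac13\Id)=1$.

\begin{lem}\label{lem:taming}
Let $\alpha\in\Lambda^3(\R^7)^*$ be non-negative on associative planes. Assume that $\alpha(v,w,\cdot)\neq0$ whenever $v,w$ are orthonormal vectors in an associative plane on which $\alpha$ vanishes. Then $\alpha$ is positive. In both geometries, every $A\in\cP^\circ$ is positive.
\end{lem}

\begin{proof}
Suppose $v\lrcorner\alpha$ has rank less than 6, for some unit vector $v$. Its kernel then contains a unit vector $w\perp v$. So $\alpha(v,w,\cdot)=0$, and $\alpha$ vanishes on the associative plane spanned by $v,w,v\times w$. This contradicts the assumption, so $\alpha$ is definite. The same argument applies to $\alpha+s\ph$ for all $s>0$. Hence $\alpha$ lies in the component of $\ph$.

The last statement follows at once from \eqref{eq:trace} in the $G_2$ case. In the Calabi--Yau case, notice that $e^0\w\omega=\lambda_\ph(e_0\otimes e_0)$ is non-negative on associative planes, and vanishes only on the special Lagrangian ones. By compactness, $Ce^0\w\omega+\lambda_{\Omega^+}(A)$ is strictly positive on all associative planes when $C$ is large. It is therefore a positive form. Rescaling $e^0$ shows that $\alpha_A$ is positive.
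\end{proof}

By (d), $\cV$ extends continuously to $\cP$, and $A\in\cP$ is positive if and only if $\cV(A)>0$.

\subsection{Ellipticity}

We identify the differential $d\cV(A)$ with a symmetric endomorphism.

\begin{lem}\label{lem:elliptic}
\begin{enumerate}[1.]
\item If $A\in\cP$ and $P\geq0$, then $\cV(A+P)\geq\cV(A)$.
\item If $A\in\cP$ is positive and has at most one null plane, then $d\cV(A)$ is positive definite.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v\in V$ be a unit vector. Write $\alpha_A=v^\flat\w\sigma+\rho$ as in (c). Then
\[
\alpha_{A+t\,v\otimes v}=v^\flat\w(\sigma+t\tau)+\rho,\qquad \tau\coloneqq v\lrcorner\phi .
\]
Suppose these forms are positive for all $t\geq0$. By (c), $\sigma^{1,1}+t\tau^{1,1}>0$ for all $t\geq0$, so $\tau^{1,1}\geq0$. By \eqref{eq:slice} and \eqref{eq:67}, $\cV(A+t\,v\otimes v)$ is non-decreasing in $t$, and its derivative is strictly positive unless $\tau^{1,1}=0$.

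By Lemma \ref{lem:taming}, this applies to every $A\in\cP^\circ$. Any $P\geq0$ is a sum of terms $t\,v\otimes v$, so Statement 1 follows on $\cP^\circ$, and then on $\cP$ by continuity.

Now let $A$ be as in Statement 2. By Statement 1, all $A+t\,v\otimes v$ with $t\geq0$ are positive. It remains to exclude $\tau^{1,1}=0$, that is, $\tau=u\lrcorner\rho$ for some $u\in v^\perp$.

In the $G_2$ case $\tau$ has rank 6 on $v^\perp$, whereas $u\lrcorner\rho$ has rank at most 4.

In the Calabi--Yau case, write $v^\perp=\R e_0\oplus W$, with $W=\R Jv\oplus\C^2$. Then $\rho=e^0\w\omega|_W+\lambda_{\Omega^+}(A)|_W$. Since $\tau$ has no $e^0$ component, the $W$-component of $u$ lies in the kernel of $\omega|_W$. Thus $u=ae_0+bJv$, and on $W$
\[
v\lrcorner\Omega^+=a\,\omega+b\,Jv\lrcorner\lambda_{\Omega^+}(A).
\]
There is a 2-sphere of special Lagrangian planes containing $Jv$. Choose one which is not null, with oriented orthonormal basis $Jv,w_1,w_2$. Then $\omega(w_1,w_2)=0$ and $\Omega^+(v,w_1,w_2)=0$, so $b=0$. Evaluating on a pair $w_1',w_2'$ such that $v,w_1',w_2'$ is a special Lagrangian basis now gives $1=0$, a contradiction.
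\end{proof}

\subsection{The boundary of the cone}

The next result has no counterpart in K\"ahler geometry. Let $\Pi_0\coloneqq\R^3\subset\C^3$, with its standard basis $e_1,e_2,e_3$. Let $N$ be the orthogonal projection of $V$ onto $\Pi_0^\perp$. Let $B$ be the symmetric endomorphism which exchanges $e_i$ and $Je_i$ and, in the $G_2$ case, kills $e_0$.

\begin{prop}\label{prop:boundary}
For $t$ sufficiently large, $A_0\coloneqq tN+B$ has the following properties:
\begin{enumerate}[1.]
\item $A_0\in\partial\cP$, its only null plane is $\Pi_0$, and $\Pi_0$ is a non-degenerate minimum of $\Pi\mapsto\tr_\Pi A_0$;
\item $A_0$ is positive, so $\cV(A_0)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
The quantity $\tr_\Pi N$ is the sum of the squared sines of the principal angles between $\Pi$ and $\Pi_0$. The plane $\Pi_0$ with the opposite orientation is not calibrated. Hence $\tr_\Pi N\geq c_1\dist(\Pi,\Pi_0)^2$ on $\cG$, for some $c_1>0$.

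The function $\tr_\Pi B$ vanishes at $\Pi_0$. Its derivative in a direction $C\in\Hom(\Pi_0,\Pi_0^\perp)$ is $2\sum\langle Ce_i,Je_i\rangle$. This is twice the derivative of $\Omega^-(\Pi)$, so by \eqref{eq:phase} it vanishes if $C$ is tangent to $\cG$. Hence $|\tr_\Pi B|\leq c_2\dist(\Pi,\Pi_0)^2$. Statement 1 follows for $t>c_2/c_1$.

We prove Statement 2 first in the $G_2$ case, using Lemma \ref{lem:taming}. Let $v,w\in\Pi_0$ be orthonormal and let $u\coloneqq v\times w\in\Pi_0$. Then $\Omega(v,w,u)=1$, and
\[
A_0v=Jv,\qquad A_0w=Jw,\qquad A_0Ju=tJu+u .
\]
Therefore
\[
\begin{split}
\lambda_\ph(A_0)(v,w,Ju)&=\Omega^+(Jv,w,Ju)+\Omega^+(v,Jw,Ju)+\Omega^+(v,w,tJu+u)\\
&=-1-1+1\neq0,
\end{split}
\]
so $\lambda_\ph(A_0)$ is positive.

Finally, $\lambda_\ph(A_0)=2t\,e^0\w\omega+\lambda_{\Omega^+}(A_0|_{\C^3})$. Rescaling $e^0$ gives Statement 2 in the Calabi--Yau case.
\end{proof}

Positivity therefore extends beyond $\cP$. However, the additional positive forms are not stable under the addition of convex functions.

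\begin{prop}\label{prop:maximal}
Let $\mathcal U\subseteq\Sym(V)$ be an open set of positive endomorphisms such that $A+P\in\mathcal U$ whenever $A\in\mathcal U$ and $P\geq0$. Then $\mathcal U\subseteq\cP^\circ$.
\end{prop}

\begin{proof}
Otherwise, by openness, some $A\in\mathcal U$ has $\ell\coloneqq\tr_\Pi A<0$ for some $\Pi\in\cG$. By symmetry we may assume $\Pi=\Pi_0$. Write
\[
\ph=e^{123}+\ph',\qquad \ph'=\textstyle\sum_{i=1}^3e^i\w\omega_i,
\]
where the $\omega_i$ are 2-forms on the orthogonal complement $\R^4$ of $\Pi_0$ in $\R^7$.

Up to a positive rescaling of $e^0$ in the Calabi--Yau case, $\alpha_{A+tN}=\lambda_\phi(A)+2t\ph'$ for $t>0$. Pull this form back by the map which is the identity on $\Pi_0$ and $t^{-1/2}$ on $\R^4$. As $t\to\infty$, the result converges to $\alpha_\infty\coloneqq\ell\,e^{123}+2\ph'$. But
\[
(e_1\lrcorner\alpha_\infty)^2\w\alpha_\infty=12\,\ell\,e^{123}\w\omega_1^2<0 .
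\]
By (a), $A+tN$ is not positive for large $t$, a contradiction.
\end{proof}

\begin{remark}\label{rem:nonelliptic}
For small $s>0$, the endomorphism $A_0-s\,\Id$ is positive and lies outside $\cP$. The proof above shows that the ray $A_0-s\,\Id+tN$, $t\geq0$, leaves the set of positive endomorphisms. By (d), $\cV$ tends to zero at the first exit point. So $d\cV$ has a negative eigenvalue at some earlier point of the ray. Positivity alone thus does not give the ellipticity of Lemma \ref{lem:elliptic}.
\end{remark}

\section{The Calabi problem}\label{s:calabi}

Let $M$ be as in Theorem \ref{thm:main}. Since $\phi$ is parallel, $dd^\phi f=\lambda_\phi(\Hess f)$, see \cite{HL2}. Thus
\[
\phi_f=\lambda_\phi(A_f),\qquad A_f\coloneqq\tfrac13\Id+\Hess f .
\]
By \eqref{eq:trace}, $f$ is admissible when $A_f\in\cP$ at every point, and strictly admissible when $A_f\in\cP^\circ$. Equation \eqref{eq:CY} reads
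\[
\cV(A_f)=e^{F+c}.
\]

\subsection{Uniqueness and openness}

\begin{proof}[Proof of Theorem \ref{thm:main}, Statements 1 and 2]
Let $(f_1,c_1)$ and $(f_2,c_2)$ be strictly admissible solutions. At a maximum of $f_1-f_2$ we have $A_{f_1}\leq A_{f_2}$, so $c_1\leq c_2$ by Lemma \ref{lem:elliptic}. By symmetry, $c_1=c_2$. Hence
\[
\tr\bigl(L\Hess(f_1-f_2)\bigr)=0,\qquad L\coloneqq\int_0^1d\cV\bigl(sA_{f_1}+(1-s)A_{f_2}\bigr)\,ds .
\]
Since $\cP^\circ$ is convex, $L$ is positive definite. The strong maximum principle \cite{GT} shows that $f_1-f_2$ is constant.

For Statement 2, consider the map $(f,c)\mapsto\log\cV(A_f)-c$. We define it on strictly admissible $C^{2,\alpha}$ functions with mean zero, with values in $C^{0,\alpha}(M)$. Its linearization is $(u,\gamma)\mapsto\mathcal Lu-\gamma$, where $\mathcal L$ is elliptic and has no term of order zero. This operator has index zero.

If $\mathcal Lu=\gamma$, then $\gamma=0$, by evaluating at the maximum and minimum of $u$. The strong maximum principle then gives $u=0$. So the linearization is invertible, and the inverse function theorem applies. When $F$ is smooth, the solution is smooth by elliptic regularity.
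\end{proof}

\subsection{A barrier on the boundary of the cone}

We now construct a potential which lies on the boundary of the cone over a whole ball, while its volume form is almost unchanged.

\begin{lem}\label{lem:barrier}
Let $f_0$ be smooth and strictly admissible, let $U$ be an open neighbourhood of a point $p$, and let $\varepsilon>0$. There exist a smooth admissible function $h$ and a strictly convex geodesic ball $B_r\subset U$, centred at $p$, such that:
\begin{enumerate}[(i)]
\item at every point, $A_h$ is positive and $d\cV(A_h)$ is positive definite;
\item $\mu(A_h)=0$ on $B_r$;
\item $h=f_0$ outside $U$, and $|\log\cV(A_h)-\log\cV(A_{f_0})|<\varepsilon$ on $M$.
\end{enumerate}
\end{lem}

\begin{proof}
We work in normal coordinates $x\in V$ at $p$, and trivialize $TM$ by radial parallel transport. Let $A_1\coloneqq A_{f_0}(p)\in\cP^\circ$. Rescale the endomorphism $A_0$ of Proposition \ref{prop:boundary} so that $\cV(A_0)=\cV(A_1)$.

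By Lemma \ref{lem:elliptic}, $A_0$ has a neighbourhood $\mathcal N$ on which every endomorphism is positive, $d\cV$ is positive definite, and $|\log\cV-\log\cV(A_1)|<\varepsilon/2$.

\begin{enumerate}[1.]
\item \emph{A local solution of the degenerate equation.}
The metric is Ricci-flat, hence real-analytic in harmonic and in normal coordinates \cite{DK}. The parallel form $\phi$ is then also analytic.

The minimum which defines $\mu(A_0)$ is unique and non-degenerate. By the implicit function theorem, $\mu$ is analytic near $A_0$ in the bundle $\Sym(TM)$, and its fibre derivative at $A_0$ is the orthogonal projection onto $\Pi_0$. The equation $\mu(A_u)=0$ can thus be solved for $\partial_1^2u$ near a 2-jet with $A_u(p)=A_0$.

The Cauchy--Kovalevskaya theorem gives an analytic function $u$, near $p$, such that
\[
\mu(A_u)=0,\qquad u(p)=f_0(p),\qquad du(p)=df_0(p),\qquad A_u(p)=A_0 .
\]
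Set $q(x)\coloneqq\frac12\langle(A_0-A_1)x,x\rangle$ and $w\coloneqq u-f_0-q$. The smooth function $w$ vanishes to third order at $p$.

\item \emph{A Euclidean model.}
Choose a smooth, convex, non-decreasing function $\theta$ on $[0,\infty)$ which is constant on $[0,1]$ and equal to $t^2/2$ for $t\geq2$. Choose $\delta>0$ so small that
\[
A_0+\delta\Hess\bigl(\theta(|x|)\bigr)\in\mathcal N\qquad\text{for all }x\in V .
\]
Notice that $A_0+\delta\,\Id\in\cP^\circ\cap\mathcal N$.

Join $A_0+\delta\,\Id$ to $A_1$ by a segment in $\cP^\circ$, and multiply it by a suitable positive function. By the homogeneity of $\cV$, we obtain a smooth path $S:\R\to\cP^\circ$ with
\[
S=A_0+\delta\,\Id\ \text{ on }(-\infty,0],\qquad S=A_1\ \text{ on }[1,\infty),
\]
and $|\log\cV(S)-\log\cV(A_1)|<\varepsilon/2$ throughout. For $K$ large, set
\[
Q(x)\coloneqq
\begin{cases}
q(x)+\delta\,\theta(|x|), & |x|\leq3,\\[2pt]
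\frac12\bigl\langle\bigl(S(K^{-1}\log(|x|/3))-A_1\bigr)x,x\bigr\rangle, & |x|\geq2 .
\end{cases}
\]
The two formulae agree for $2\leq|x|\leq3$, and $Q=0$ for $|x|\geq3e^K$. For $|x|\geq2$,
\[
A_1+\Hess Q=S\bigl(K^{-1}\log(|x|/3)\bigr)+O(K^{-1}),
\]
uniformly in $x$. Fix $K$ so large that these endomorphisms lie in a compact subset of $\cP^\circ$, on which $|\log\cV-\log\cV(A_1)|<\varepsilon/2$.

\item \emph{Gluing.}
Let $\chi$ be a smooth cut-off function, equal to 1 for $|x|\leq2$ and to 0 for $|x|\geq3$. For small $r>0$, define
\[
h\coloneqq f_0+r^2Q(x/r)+\chi(x/r)\,w .
\]
Then $h-f_0$ is supported in the ball $|x|\leq3e^Kr$, which lies in $U$. On that ball, uniformly,
\[
A_h(x)=A_1+(\Hess Q)(x/r)+O(r),\qquad A_{f_0}(x)=A_1+O(r).
\]
For small $r$ this proves (iii). It also shows that $A_h\in\cP^\circ$ for $|x|\geq2r$, and that $A_h\in\mathcal N$ for $|x|\leq2r$. Together with Lemma \ref{lem:elliptic}, this proves (i).

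For $|x|\leq2r$ we have exactly
\[
h=u+\delta r^2\,\theta(|x|/r).
\]
The last term is a convex non-decreasing function of the distance from $p$, so its Riemannian Hessian is positive semi-definite when $r$ is small. Hence $A_h\geq A_u$, and $A_h\in\cP$. This term is constant for $|x|\leq r$, which proves (ii).\qedhere
\end{enumerate}
\end{proof}

\subsection{Non-existence}

The idea is now simple. Over $B_r$ the potential $h$ cannot be made any less plurisubharmonic, so its volume form cannot be lowered there.

\begin{proof}[Proof of Theorem \ref{thm:main}, Statement 3]
Let $(f_0,c_0)$ be the solution corresponding to $F_0$. Apply Lemma \ref{lem:barrier} with $\varepsilon/2$ in place of $\varepsilon$. Choose a smooth function $b$, with $0\leq b<\varepsilon/2$, which is positive exactly on the open ball $B_{r/2}$. Set
\[
F\coloneqq\log\cV(A_h)-c_0-b .
\]
Then $F$ is smooth, $F=F_0$ outside $U$, and $|F-F_0|<\varepsilon$.

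Suppose that $f\in C^2(M)$ is an admissible solution of \eqref{eq:CY}. For some constant $\gamma$,
\begin{equation}\label{eq:compare}
\cV(A_f)=e^{\gamma-b}\,\cV(A_h).
\end{equation}
Set $z\coloneqq f-h$. We shall show that $z$ is constant.

\begin{enumerate}[1.]
\item \emph{The maximum of $z$ is attained outside $B_r$.}
Let $x\in B_r$. By Lemma \ref{lem:barrier}(ii), $A_h(x)$ has a null plane $\Pi$. Since $f$ is admissible,
\[
\tr_\Pi\Hess z=\tr_\Pi A_f\geq0 .
\]
The function $\dist(\cdot,p)^2$ is strictly convex on $B_r$. So, for every $\eta>0$, the function $z+\eta\dist(\cdot,p)^2$ has no local maximum in $B_r$. Letting $\eta\to0$ shows that the maximum of $z$ over $\overline{B_r}$ is attained on $\partial B_r$. Therefore $z$ has a global maximum point $x_+\notin B_r$.

\item \emph{The constant vanishes.}
At $x_+$ we have $A_f\leq A_h$ and $b=0$. Lemma \ref{lem:elliptic} and \eqref{eq:compare} give $\gamma\leq0$.

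At a global minimum point $x_-$ of $z$ we have $A_f\geq A_h$, so $\gamma\geq b(x_-)\geq0$. It follows that $\gamma=0$ and $b(x_-)=0$.

\item \emph{Propagation.}
Let $M'\coloneqq M\smallsetminus\overline{B_{r/2}}$. This set is connected, and $\cV(A_f)=\cV(A_h)$ on it. Let $y\in M'$ be a global maximum point of $z$, so that $A_f(y)\leq A_h(y)$.

By Lemma \ref{lem:elliptic}, $\cV$ is non-decreasing along the segment from $A_f(y)$ to $A_h(y)$. If these two endomorphisms were different, then $\cV$ would be strictly increasing near the endpoint $A_h(y)$, by Lemma \ref{lem:barrier}(i). Hence $A_f(y)=A_h(y)$.

Near $y$ we thus have
\[
\tr(L\Hess z)=0,\qquad L\coloneqq\int_0^1d\cV\bigl(A_h+s\Hess z\bigr)\,ds,
\]
where $L$ is continuous and positive definite. By the strong maximum principle, $z$ is constant near $y$.

The set of global maximum points of $z$ is therefore open and closed in $M'$. It contains $x_+$, so it contains $\overline{M'}=\{b=0\}$. In particular it contains $x_-$.
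\end{enumerate}
Thus $z$ is constant and $A_f=A_h$. Equation \eqref{eq:compare} then gives $b\equiv0$, a contradiction.
\end{proof}

\begin{remark}
The Aubin--Yau type equation $\cV(A_f)=e^{F+f}$ fails in the same way. Take $F\coloneqq\log\cV(A_h)-h-b$. An admissible solution would satisfy $\cV(A_f)=e^{z-b}\cV(A_h)$. Evaluating at $x_+$ and $x_-$ gives $\max z\leq0\leq\min z$. So $z\equiv0$, and again $b\equiv0$.
\end{remark}

\section{Monge--Amp\`ere operators}\label{s:garding}

Recall \cite{Garding} that a real homogeneous polynomial $p$ on $\Sym(V)$ is \emph{hyperbolic in the direction} $\Id$ if $p(\Id)\neq0$ and, for each real $A$, all roots of $s\mapsto p(A+s\,\Id)$ are real. A hyperbolic polynomial vanishes on the boundary of its G\aa rding cone, and is hyperbolic in every direction interior to that cone. The last sentence of Theorem \ref{thm:garding} thus follows from the one before it.

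\begin{proof}[Proof of Theorem \ref{thm:garding}]
Coassociative planes are the orthogonal complements of associative planes, and
\[
\tr_{\Pi^\perp}A=\tr_\Pi\bigl(\tfrac13(\tr A)\Id-A\bigr).
\]
The map $A\mapsto\frac13(\tr A)\Id-A$ is a linear isomorphism which sends $\Id$ to $\frac43\Id$. So the coassociative case follows from the associative one.

In the remaining cases, $(V,\phi)$ is one of
\[
(\C^n,\Omega^+),\qquad(\R e_0\oplus\C^3,\ph),\qquad(\C^4,\tfrac12\omega^2+\Omega^+).
\]
We let $n$ denote the dimension of the calibrated planes, so $n\geq3$, and set $m\coloneqq n-1$. In each case $\cG$ is a connected homogeneous space which contains the special Lagrangian planes of $\C^n$. Equations \eqref{eq:trace} and \eqref{eq:phase} remain valid, since $\lambda_\phi(J)=-n\,\Omega^-$.

Suppose that the polynomial $p$ vanishes on $\partial\cP$.

\begin{enumerate}[1.]
\item \emph{$p$ detects all critical values.}
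Consider
\[
Y\coloneqq\{(\Pi,A)\in\cG\times\Sym(V)\ :\ \tr_\Pi A=0,\ \Pi\text{ is a critical point of }\tr_{(\cdot)}A\}.
\]
This is a homogeneous vector bundle over $\cG$, hence a connected analytic manifold.

Let $\Pi_0=\R^n$ and let $N$ be the projection onto $\Pi_0^\perp$. Then $\Pi_0$ is the unique minimum of $\tr_{(\cdot)}N$, and it is non-degenerate. So, for $(\Pi,A)\in Y$ close to $(\Pi_0,N)$, the plane $\Pi$ is the global minimum of $\tr_{(\cdot)}A$, and $A\in\partial\cP$. The analytic function $(\Pi,A)\mapsto p(A)$ vanishes on an open subset of $Y$. It therefore vanishes on all of $Y$.

\item \emph{Restriction to a circle.}
Consider the special Lagrangian planes
\[
\Pi_\beta\coloneqq\diag\bigl(e^{i\beta/2},\dots,e^{i\beta/2},e^{-im\beta/2}\bigr)\,\R^n,\qquad\beta\in\R,
\]
and the symmetric endomorphisms $A=a\,\Id+S$, where $a\in\R$, $w_1,w_2\in\C$ and
\[
S(z)=(w_1\bar z_1,\dots,w_1\bar z_m,w_2\bar z_n).
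\]
In the associative case we set $Se_0=0$. Then
\[
T(\beta)\coloneqq\tr_{\Pi_\beta}A=na+m\operatorname{Re}(w_1e^{-i\beta})+\operatorname{Re}(w_2e^{im\beta}).
\]
This identifies such $A$, linearly, with the trigonometric polynomials
\[
T=c_0+c_1\cos\beta+s_1\sin\beta+c_m\cos m\beta+s_m\sin m\beta .
\]
We shall accordingly write $p(T)$ for $p(A)$.

The group $\mathrm O(m)$, embedded in $\mathrm{SO}(n)$ by $R\mapsto\diag(R,\det R)$, preserves $\phi$, $A$ and each $\Pi_\beta$. As a representation, $\Pi_\beta\simeq\R^m\oplus\det$. The same holds for $\Pi_\beta^\perp$, with an additional trivial summand in the associative case.

The fixed subspace of $\Hom(\Pi_\beta,\Pi_\beta^\perp)$ is thus 2-dimensional. It corresponds to changing the common phase of the first $m$ coordinates and the phase of the last one. By \eqref{eq:phase}, the only such direction which is tangent to $\cG$ is that of the circle $\beta\mapsto\Pi_\beta$.

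The gradient of $\tr_{(\cdot)}A$ at $\Pi_\beta$ is fixed by $\mathrm O(m)$. So it vanishes whenever $T'(\beta)=0$. By Step 1, $p(T)=0$ whenever $T$ has a real double root.

\item \emph{Complexification.}
The equations $T(\beta)=T'(\beta)=0$ determine $(c_1,s_1)$ as entire functions of $(\beta,c_0,c_m,s_m)$. By analytic continuation, $p(T)=0$ for every complex $T$ with a complex double root.

It now suffices to find a real $T_0$ with a non-real critical value $\nu$. Indeed, if $A$ corresponds to $T_0$, then $p(A-\frac{\nu}{n}\Id)=0$, so $p$ is not hyperbolic in the direction $\Id$.

Write $\zeta=e^{i\beta}$. For $R>0$, consider the real trigonometric polynomial
\[
T_0=\zeta+\zeta^{-1}+\kappa\,\zeta^m+\bar\kappa\,\zeta^{-m},\qquad\kappa\coloneqq-\tfrac1m(iR)^{1-m}.
\]
Substitute $\zeta=R\xi$. As $R\to\infty$, uniformly near $\xi=i$,
\[
R^{-1}T_0\longrightarrow\xi-\tfrac1m\,i^{1-m}\xi^m .
\]
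Since $m\geq2$, the limit has a simple critical point at $\xi=i$, with critical value $i(1-\frac1m)$. By Hurwitz's theorem, $T_0$ has a non-real critical value when $R$ is large.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
The condition $n\geq3$ is necessary. When $n=2$, special Lagrangian planes are the complex lines of another complex structure, and the complex Monge--Amp\`ere operator of that structure has G\aa rding cone $\cP$. In the proof, $T$ would then have degree one in $e^{i\beta}$, and all its critical values would be real.
\end{remark}

\end{document}
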